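\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Testing Multiple Distributions with Few Samples: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Aliakbarpour and Silwal on testing with samples from many sources. They showed that if the sources deviate from a reference distribution with a common sign pattern, then (1) uniformity, (2) identity and (3) closeness can be tested with the optimal sample complexity of the single source setting. We analyze the same testers through the effect of changing one sample. This requires only second moments of the counts. It removes the expansion over triple collisions, the strengthened Maclaurin inequality, the fourth moment calculations and the case analyses of the original proof. The argument also gives more: exactly one sample per source suffices for all three problems, whereas the original identity and closeness testers draw a Poisson number from each source.
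\end{abstract}

\section{Introduction}

A dataset is often assembled from many sources, each of which contributes very little. Its entries may be independent without being identically distributed, and the usual guarantees for hypothesis tests then do not apply. Aliakbarpour and Silwal~\cite{AS20} modeled this situation with $s$ distributions $p_1,\dots,p_s$ over $[n]$ that are either all equal to a reference distribution $q$, or all $\epsilon$-far from it. Some agreement among the sources is necessary, since one sample from each of several random point masses looks exactly like a uniform sample. Their \emph{structural condition} asks that no element be overweighted by one source and underweighted by another, relative to $q$.

Under this condition they proved that $O(\sqrt n/\epsilon^2)$ sources suffice when $q$ is uniform or known, and that $O(n^{2/3}/\epsilon^{4/3}+\sqrt n/\epsilon^2)$ suffice when $q$ can only be sampled. Their uniformity tester takes exactly one sample from each source, and the other two take $\Poi(1)$ samples. We reprove these three theorems for the same statistics and thresholds.

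\subsection{Comparison with other proofs}

The main difficulty lies in the case of exactly one sample. Write $d_i=p_i-q$ and $D=\sum_i d_i$. The signal available to a collision tester is
\[
\mu=\sum_{i\ne j}\ip{d_i}{d_j}=\|D\|_2^2-\sum_i\|d_i\|_2^2 .
\]
If each source has its own heavy element, $\mu$ can be far smaller than $\|D\|_2^2$. So the variance has to be bounded in terms of $\mu$ itself. In~\cite{AS20} this is done by expanding the probabilities of triple collisions, bounding the cubic terms by a strengthening of Maclaurin's inequality that is proved by induction on $n$, and splitting into cases according to the dominant term.

We never form the cubic terms. The statistic is linear in the indicator vector of each sample, so the Efron--Stein inequality reduces its variance to second moments. What remains is to bound the total mass on a single element, and this follows from the one-line inequality $D(x)^2-|D(x)|\le\mu$.

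For identity and closeness, \cite{AS20} expands Poisson moments up to order four as sums over the sources. A shortcut is already known here. Garg, Pabbaraju, Shiragur and Valiant~\cite{GPSV25} point out that $\Poi(1)$ samples per source amount to $\Poi(s)$ samples from the average source, to which single source results apply. We use this observation, and replace the single source variance calculation of~\cite{CDVV14} by one application of the Poisson form of the Efron--Stein inequality. The shortcut does not apply when each source gives exactly one sample. For that case we know of no earlier proof other than the one in~\cite{AS20}.

\subsection{Other related work}

The collision tester is due to Goldreich and Ron~\cite{GR00}. Its optimal analysis for a single source is due to Diakonikolas, Gouleakis, Peebles and Price~\cite{DGPP16}; see also~\cite{Gol17}. The Efron--Stein inequality is an established tool in distribution testing~\cite{Pan08,Can22}. Flattening is due to Diakonikolas and Kane~\cite{DK16}. The paired statistic in Lemma~\ref{lem:one} is the two-sample $U$-statistic of~\cite{GBRSS12} for the equality kernel. Our lower bound on its mean is the argument of~\cite{AS20} in condensed form.

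Garg et al.~\cite{GPSV25} test the average source with no structural condition. They use two samples from each of $O(\sqrt n/\epsilon^2+1/\epsilon^4)$ sources for identity, and three from each of $O(n^{2/3}/\epsilon^{8/3})$ sources for closeness. Those results are incomparable with the ones proved here.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and the tools. Sections~\ref{sec:unif}, \ref{sec:id} and~\ref{sec:close} treat uniformity, identity and closeness. Section~\ref{sec:finetti} is independent of them, and gives a short proof of the auxiliary result of~\cite{AS20} on de Finetti's theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Standard Inequalities}

We view distributions over $[n]$ as vectors in $\mathbb R^n$. We write $\UU_n$ for the uniform distribution, $\delta_x$ for the $x$-th unit vector, and $\bar p=\frac1s\sum_i p_i$ for the average source. Sums over $i\ne j$ range over ordered pairs. All samples are independent, and $0<\epsilon\le2$.

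We use two textbook inequalities, valid for every square-integrable $f$. The \emph{Efron--Stein inequality}~\cite[Theorem 3.1]{BLM13} states that for independent $V_1,\dots,V_s$,
\begin{equation}\label{eq:ES}
\Var[f(V_1,\dots,V_s)]\le\sum_i\E\big[\Var[f\mid (V_j)_{j\ne i}]\big].
\end{equation}
Its Poisson form, the \emph{Poincar\'e inequality} (see~\cite{LP11}), states that for a finite vector $T$ of independent Poisson variables,
\begin{equation}\label{eq:P}
\Var[f(T)]\le\sum_x\E[T_x]\;\E\big[(f(T+\delta_x)-f(T))^2\big].
\end{equation}
Every tester is then handled by the same application of Chebyshev's inequality. We do not optimize constants.

\begin{lemma}\label{lem:cheb}
Let $b\ge1$ and $\tau\ge10^6b$. Suppose $Z$ has mean $\mu\ge0$ and
\begin{equation}\label{eq:goal}
\Var[Z]\le4R(R+\mu),\qquad\text{where } R=3b+\sqrt\mu .
\end{equation}
If $\mu=0$, then $\Pr[Z\ge\tau]\le1/20$. If $\mu\ge3\tau/2$, then $\Pr[Z<\tau]\le1/20$.
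\end{lemma}

\begin{proof}
The first probability is at most $36b^2/\tau^2$. In the second case $\rho=R/\mu\le3\cdot10^{-6}+10^{-3}$, and the probability is at most $\Var[Z]/(\mu/3)^2\le36\rho(\rho+1)<1/20$.
\end{proof}

\subsection{The Structural Condition}

Recall that $d_i=p_i-q$ and $D=\sum_id_i$.

\begin{definition}[Structural Condition~\cite{AS20}]
The sources satisfy the structural condition with respect to $q$ if there is a set $B\subseteq[n]$, unknown to the tester, such that every $d_i$ is nonpositive on $B$ and nonnegative outside $B$.
\end{definition}

A tester is \emph{correct} if it accepts in the first case below and rejects in the second, each with probability at least $2/3$.
\begin{itemize}
\item \textbf{Completeness case:} $p_i=q$ for all $i$.
\item \textbf{Soundness case:} $\|p_i-q\|_1\ge\epsilon$ for all $i$, and the structural condition holds.
\end{itemize}
In both cases $d_i(x)d_j(x)\ge0$ and $|D(x)|=\sum_i|d_i(x)|$. The entries of $D$ sum to zero, so in the soundness case
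\begin{equation}\label{eq:l1}
2\sum_{x\in B}|D(x)|=\|D\|_1=\sum_i\|d_i\|_1\ge s\epsilon .
\end{equation}

\subsection{Our Contributions}

Theorems~\ref{thm:unif}, \ref{thm:id} and~\ref{thm:close} recover the theorems with the same numbers in the arXiv version of~\cite{AS20}. Our main contribution is the variance bound in Lemma~\ref{lem:one}. Its proof does not need $q$ to be uniform or known, so it also gives identity and closeness testers with exactly one sample per source. To our knowledge, this extension is new.

As in~\cite{AS20}, optimality follows by taking all sources equal. For $\epsilon$ below an absolute constant, a single source requires $\Omega(\sqrt n/\epsilon^2)$ samples for uniformity~\cite{Pan08} and $\Omega(n^{2/3}/\epsilon^{4/3}+\sqrt n/\epsilon^2)$ samples for closeness~\cite{CDVV14}.

\section{Uniformity Testing with Multiple Sources}\label{sec:unif}

\textsc{Uniformity-Tester} draws one sample $X_i$ from each $p_i$ and computes the number $W$ of pairs $i<j$ with $X_i=X_j$. It rejects if and only if
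\[
W\ge\binom s2\,\frac{1+\epsilon^2/16}{n}.
\]

\begin{theorem}[Correctness of \textsc{Uniformity-Tester}]\label{thm:unif}
If $s\ge10^8\sqrt n/\epsilon^2$, then \textsc{Uniformity-Tester} is correct for $q=\UU_n$.
\end{theorem}

\noindent\textbf{Overview of the proof:}\quad We write the centered collision count as a sum of inner products of independent vectors and verify~\eqref{eq:goal}. We do this for a general $q$, since the proof is the same and we use it again later.

\begin{lemma}[One sample per source]\label{lem:one}
Let $X_i\sim p_i$ and $Y_i\sim q$ for $i\in[s]$. Let $Z=\sum_{i\ne j}\ip{V_i}{V_j}$, where either
\[
V_i=\delta_{X_i}-q\ \text{ for all $i$ (known $q$),}\qquad\text{or}\qquad V_i=\delta_{X_i}-\delta_{Y_i}\ \text{ for all $i$ (sampled $q$).}
\]
Suppose $s\ge10^8n\beta/\epsilon^2$ for some $\beta>0$ with $\beta^2\ge\max\{\ip qq,\ip q{\bar p}\}$. Then the test that rejects if and only if $Z\ge\tau:=s(s-1)\epsilon^2/(16n)$ errs with probability at most $1/20$ in both the completeness and the soundness case.
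\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Apply the lemma with known $q=\UU_n$ and $\beta=1/\sqrt n$. Here $\ip{V_i}{V_j}=\mathbf 1[X_i=X_j]-1/n$. Hence $Z=2W-s(s-1)/n$, and $Z\ge\tau$ is exactly the rejection rule of the tester.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one}}

\begin{proof}
We apply Lemma~\ref{lem:cheb} with $b=s\beta$. Since $\beta^2\ge\|q\|_2^2\ge1/n$, the hypothesis on $s$ gives $b\ge1$ and $\tau\ge10^6b$. Define
\[
m(x)=\sum_{i\ne j}d_i(x)d_j(x)=D(x)^2-\sum_id_i(x)^2 .
\]
As $\E[V_i]=d_i$, we have $\mu=\E[Z]=\sum_xm(x)$. Every product $d_i(x)d_j(x)$ is nonnegative, so $0\le m(x)\le\mu$.

\medskip\noindent\textbf{The mean:}\quad In the completeness case $\mu=0$. In the soundness case we keep only the elements of $B$, where $|d_i(x)|\le q(x)$. By Cauchy--Schwarz and~\eqref{eq:l1},
\[
\mu\ge\sum_{x\in B}D(x)^2-s\|q\|_2^2\ge\frac{s^2\epsilon^2}{4n}-b\ge\frac{3\tau}2 .
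\]

\noindent\textbf{The mass on one element:}\quad Since $\sum_id_i(x)^2\le\sum_i|d_i(x)|=|D(x)|$, we have $D(x)^2-|D(x)|\le m(x)\le\mu$. Therefore $|D(x)|\le1+\sqrt\mu$. With $r_i=p_i+q$, this gives
\begin{equation}\label{eq:mass}
\sum_ir_i(x)=2sq(x)+D(x)\le2b+1+\sqrt\mu\le R .
\end{equation}

\noindent\textbf{The variance:}\quad Let $G_i=\sum_{j\ne i}V_j$. Since $(u-v)^2\le u+v$ for $u,v\in[0,1]$, we have $\E[V_j(x)^2]\le r_j(x)$. The cross terms of $\E[G_i(x)^2]$ are some of the nonnegative terms of $m(x)$. Thus
\[
\E[G_i(x)^2]\le\sum_{j\ne i}r_j(x)+m(x).
\]
The part of $Z$ that involves $V_i$ is $2\ip{V_i}{G_i}$. For a fixed vector $g$, the variable $\ip{V_i}g$ equals $g(X_i)-\ip qg$ or $g(X_i)-g(Y_i)$, so its variance is at most $\sum_xr_i(x)g(x)^2$. Now~\eqref{eq:ES} and~\eqref{eq:mass} give
\[
\Var[Z]\le4\sum_i\sum_xr_i(x)\,\E[G_i(x)^2]\le4\sum_{i\ne j}\ip{r_i}{r_j}+4R\mu .
\]
Finally, $\ip{r_i}{r_j}=\ip{d_i}{d_j}+2\ip q{p_i+p_j}$, so
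\[
\sum_{i\ne j}\ip{r_i}{r_j}=\mu+4s(s-1)\ip q{\bar p}\le\mu+4b^2\le R^2 .
\]
This proves~\eqref{eq:goal}, and Lemma~\ref{lem:cheb} completes the proof.
\end{proof}

\section{Identity Testing with Multiple Sources}\label{sec:id}

\subsection{Algorithm for Identity Testing}

Here $q$ is known. \textsc{Identity-Tester} draws $\Poi(1)$ samples from each source and lets $T_x$ be the total number of occurrences of $x$. It rejects if and only if
\[
\sum_x\big((T_x-sq(x))^2-T_x\big)\ge\frac{5s^2\epsilon^2}{8n}.
\]

\begin{theorem}[Correctness of \textsc{Identity-Tester}]\label{thm:id}
\textsc{Identity-Tester} is correct if $s\ge10^8n\|q\|_2/\epsilon^2$. After the flattening of Section~\ref{sec:flat}, it is correct for every $q$ if $s\ge2\cdot10^8\sqrt n/\epsilon^2$. The latter statement also holds for the test of Lemma~\ref{lem:one}, which takes exactly one sample per source.
\end{theorem}

\noindent\textbf{Overview of the proof:}\quad Adding one sample changes the statistic by a linear function of the counts, so~\eqref{eq:P} again leaves only second moments. The following lemma also covers the statistic used for closeness.

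\begin{lemma}[Poisson samples]\label{lem:poi}
Let $T_x$ be as above, and let $T'_x$ count the occurrences of $x$ among $\Poi(s)$ samples from $q$. Let $Z$ be either
\[
\sum_x\big((T_x-sq(x))^2-T_x\big)\ \text{ (known $q$),}\qquad\text{or}\qquad\sum_x\big((T_x-T'_x)^2-T_x-T'_x\big)\ \text{ (sampled $q$).}
\]
If $s\ge10^8n\|q\|_2/\epsilon^2$, then the test that rejects if and only if $Z\ge\tau:=5s^2\epsilon^2/(8n)$ errs with probability at most $1/20$ in both the completeness and the soundness case.
\end{lemma}

\subsection{Flattening Procedure}\label{sec:flat}

We follow~\cite{DK16}. Given positive integers $a_1,\dots,a_n$, replace each sample $x$ by $(x,y)$, with a fresh uniform $y\in[a_x]$. A distribution $p$ becomes $p'(x,y)=p(x)/a_x$, on a domain of size $n'=\sum_xa_x$. This preserves $\ell_1$-distances and the structural condition. For every distribution $p$,
\begin{equation}\label{eq:flat}
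\ip{q'}{p'}=\sum_xp(x)\,\frac{q(x)}{a_x}.
\end{equation}
To run a test after flattening means to run it on the new samples, with $n'$ and $q'$ in place of $n$ and $q$.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
The first statement is Lemma~\ref{lem:poi}. For the others, take $a_x=\lfloor nq(x)\rfloor+1$. Then $n'\le2n$, and~\eqref{eq:flat} is at most $1/n$ for both $p=q$ and $p=\bar p$. So Lemma~\ref{lem:poi} applies to the flattened instance, and so does Lemma~\ref{lem:one} with $\beta=1/\sqrt n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:poi}}

\begin{proof}
Put $b=s\|q\|_2$. As before, $b\ge1$ and $\tau\ge10^6b$. By Poisson splitting and superposition, all the counts are independent, with $T_x\sim\Poi(s\bar p(x))$ and $T'_x\sim\Poi(sq(x))$. Let $r=s\bar p+sq=2sq+D$.

Let $\Delta_x$ be the quantity that is squared in $Z$, that is, $T_x-sq(x)$ or $T_x-T'_x$. Its mean is $D(x)$. Its variance is $\E[T_x]$ or $\E[T_x+T'_x]$ respectively, and so is at most $r(x)$. For both statistics it follows that $\mu=\E[Z]=\|D\|_2^2$. This is $0$ in the completeness case. By~\eqref{eq:l1} and Cauchy--Schwarz, it is at least $s^2\epsilon^2/n\ge3\tau/2$ in the soundness case.

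Increasing $T_x$ by one changes $Z$ by $2\Delta_x$. For the second statistic, increasing $T'_x$ by one changes $Z$ by $-2\Delta_x$. Since $\|r\|_\infty\le\|r\|_2\le2b+\sqrt\mu\le R$, inequality~\eqref{eq:P} gives
\[
\Var[Z]\le4\sum_xr(x)\,\E[\Delta_x^2]\le4\sum_xr(x)\big(r(x)+D(x)^2\big)\le4R(R+\mu).
\]
Lemma~\ref{lem:cheb} completes the proof.
\end{proof}

\section{Closeness Testing with Multiple Sources}\label{sec:close}

Now $q$ is available only through samples. Let $k=\min\{n,\,n^{2/3}/\epsilon^{4/3}\}$; the restriction $k\le n$ is also made in~\cite[Section 5.2]{AS20}. \textsc{Closeness-Tester} draws $\Poi(k)$ samples from $q$ and sets $a_x$ to one plus the number of occurrences of $x$. It flattens with these values and runs the sampled-$q$ test of Lemma~\ref{lem:poi} on fresh samples.

\begin{theorem}[Correctness of \textsc{Closeness-Tester}]\label{thm:close}
\textsc{Closeness-Tester} is correct if
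\[
s\ge10^{10}\,\frac n{\epsilon^2\sqrt k}=10^{10}\max\Big\{\frac{n^{2/3}}{\epsilon^{4/3}},\,\frac{\sqrt n}{\epsilon^2}\Big\}.
\]
It remains correct if its last step is replaced by the sampled-$q$ test of Lemma~\ref{lem:one}, which takes exactly one sample per source. Both versions draw $k+s\le2s$ samples from $q$ in expectation.
\end{theorem}

\begin{proof}
If $N\sim\Poi(t)$, then $\E[t/(1+N)]=1-e^{-t}\le1$. Taking $t=kq(x)$ gives $\E[q(x)/a_x]\le1/k$. By~\eqref{eq:flat},
\[
\E\big[\ip{q'}{q'}+\ip{q'}{\bar p'}\big]\le2/k .
\]
Also $\E[n']=n+k\le2n$. By Markov's inequality, with probability at least $4/5$ both inner products are at most $20/k$ and $n'\le20n$. Fix such a flattening and let $\beta=\sqrt{20/k}$. Then $s\ge10^8n'\beta/\epsilon^2$, so Lemmas~\ref{lem:one} and~\ref{lem:poi} both apply. The total error probability is at most $1/5+1/20<1/3$.
\end{proof}

\section{Failure of de Finetti's Theorem}\label{sec:finetti}

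Aliakbarpour and Silwal also show that, for $s=\Theta(\sqrt n)$, shuffling the samples can leave them at distance $\Omega(1)$ from every mixture of i.i.d.\ sequences. A small perturbation of the classical two-color urn (see~\cite{DF80}) proves this, with total variation distance $1-o(1)$.

\begin{theorem}
For $n\ge3$ and $s\ge2$, there are $s$ sources in the soundness case for $q=\UU_n$ and $\epsilon=1/3$ with the following property. If one sample from each source is listed in uniformly random order, the resulting sequence has total variation distance at least $1-s/n-O(s^{-1/2})$ from every mixture of i.i.d.\ sequences.
\end{theorem}

\begin{proof}
Let $h=\lfloor s/2\rfloor$. Take $h$ sources equal to $(1-\frac1n)\delta_1+\frac1n\delta_2$, and the rest equal to $\frac1n\delta_1+(1-\frac1n)\delta_2$. The structural condition holds with $B=\{3,\dots,n\}$, and each source has $\ell_1$-distance $2(n-2)/n\ge1/3$ from $\UU_n$. By a union bound, the element $1$ appears exactly $h$ times with probability at least $1-s/n$. In an i.i.d.\ sequence that gives this element probability $\theta$, the same event has probability
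\[
\binom sh\theta^h(1-\theta)^{s-h}\le\binom sh4^{-h}=O(s^{-1/2}).
\]
This bound does not depend on $\theta$, so it also holds for mixtures.
\end{proof}

\end{document}
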